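# Boundary regularity and sharp long-time estimates for the $p$-Sobolev flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $p$-Sobolev flow on a smooth bounded domain, for every $1<p<n$ and every nonnegative initial datum of finite energy. For positive times the solution is comparable to the distance from the boundary, and its gradient is Hölder continuous up to the boundary. Without any restriction on the energy, the solution grows at most like $t^{(p-1)/p}$ and decays at most like $t^{-1/p}$. Both exponents are attained in every domain.

## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $1<p<n$ and put $q=\frac{np}{n-p}-1$. The *$p$-Sobolev flow* is the problem

$$
\begin{cases}\partial_tu^q-\Delta_pu=\lambda(t)u^q&\text{in }\Omega\times(0,\infty),\\ u=0&\text{on }\partial\Omega\times(0,\infty),\\ u(0)=u_0,\quad \|u(t)\|_{L^{q+1}(\Omega)}=1.\end{cases}\tag{1.1}
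$$

For $p\ge2$ and positive bounded $u_0$, Kuusi, Misawa and Nakamura [KMN1] proved that $u$ is positive, that $u$ and $\nabla u$ are locally Hölder continuous, and that $\|u(t)\|_\infty\le e^{\lambda(0)t/q}\|u_0\|_\infty$. They proved global existence in [KMN2]. Our main theorem removes the restrictions on $p$ and $u_0$, reaches the boundary, and replaces the exponential by the optimal power.

**Theorem 1.1.** *Let $1<p<n$ and $0\le u_0\in W^{1,p}_0(\Omega)$ with $\|u_0\|_{q+1}=1$. Then (1.1) has a unique weak solution, and $\lambda(t)=\int_\Omega|\nabla u(t)|^p$ is nonincreasing. Moreover:*

*(i) For $0<\tau<T<\infty$, the functions $u$ and $\nabla u$ are Hölder continuous on $\overline\Omega\times[\tau,T]$, and $u/d$ lies between two positive constants there.*

*(ii) There is $C=C(n,p,\Omega,u_0)$ such that, for $x\in\Omega$ and $t\ge1$,*

$$
C^{-1}t^{-\frac1p}\,d(x)\le u(x,t)\le C\,t^{\frac{p-1}p},\qquad |\nabla u(x,t)|\le C\,t^{\frac{n(p-1)}{p(n-p)}}.\tag{1.2}
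$$

*Also $u\le Cd$ for all $t\ge1$ in a fixed neighbourhood of $\partial\Omega$.*

Weak solutions are defined in Definition 3.1. Let $S=\inf\|\nabla\phi\|_p^p/\|\phi\|_{q+1}^p$ be the Sobolev constant. No exponent in (1.2) can be improved, whatever the domain.

**Theorem 1.2.** *If $\lambda(0)\le2^{p/n}S$, then either $u$ is bounded on $\Omega\times[1,\infty)$, or, for $t\ge1$,*

$$
\inf_\Omega\frac{u(t)}d\asymp t^{-\frac1p},\qquad\|u(t)\|_\infty\asymp t^{\frac{p-1}p},\qquad\|\nabla u(t)\|_\infty\asymp t^{\frac{n(p-1)}{p(n-p)}}.\tag{1.3}
$$

*For every $\Omega$ there is $\varepsilon_\Omega>0$ such that (1.3) holds whenever $\lambda(0)<S+\varepsilon_\Omega$.*

In particular, the boundedness asserted in [KMN1, Theorem 1.1] must be read on finite time intervals, as it is proved there.

The proof has four parts. A De Giorgi iteration for the *ratio* of two functions gives the global Harnack inequality. It also shows that late time slices agree, in relative error, with solutions of an elliptic problem. Moving planes and an induction on the local volume then keep concentration away from the boundary. Next, a Pohozaev identity controls the scale $\mu$ of the highest bubble: the other bubbles contribute with a favourable sign, so that $-\mu'/\mu\le C\mu^{(n-p)/(p-1)}$ up to an error integrable in time. That error is controlled by a $P$-function identity.

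For $p=2$, problem (1.1) is the Yamabe flow, a rescaled fast diffusion equation. In that case the global Harnack inequality is due to DiBenedetto, Kwong and Vespri [DKV]. Optimal boundary regularity and the absence of boundary concentration are due to Jin and Xiong [JX1, JX2]. The rate $t^{1/2}$ was found for radial solutions by Galaktionov and King [GK], and solutions with that rate were constructed in [SWZ]. Jin and Xiong [JX3] proved it for all unbounded solutions with $\lambda(0)\le2^{2/n}S$, together with finer asymptotics that we do not address. Inequalities near several bubbles appear in [JXZ]. To our knowledge, (1.2) for arbitrary energy is new even when $p=2$.

For $p\neq2$, interior gradient estimates are proved in [BDGLS] when $p-1<q<n(p-1)/(n-p)$, a range that excludes our exponent. Strunk [St] reviews the boundary Hölder estimates of Gianazza and Jesus in that range and records global gradient regularity as open. Misawa [Mi] describes volume concentration for (1.1). We know of no earlier blow-up rate for $p\ne2$.

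Several ideas are borrowed. The boundary oscillation argument is Krylov's [Kr]. Using Pohozaev identities to detect the motion of a bubble follows [JX3]. The first-contact argument in the neck is adapted from Qin and Zhang [QZ, Z], in the tradition of Schoen. The $P$-function identity goes back to Obata and to [SZ, Ou], and Ciraolo and Gatti [CG] used it for quantitative stability.

Section 2 collects notation and tools. Section 3 treats finite time intervals, and Section 4 gives estimates uniform in time. Section 5 studies the highest bubble. The theorems are proved in Section 6. Appendices A and B contain two postponed proofs.

## 2 Preliminaries

### 2.1 Notation

Put

$$
p'=\tfrac p{p-1},\qquad\sigma=q+1-p,\qquad a=\tfrac{n-p}p,\qquad b=\tfrac{n-p}{p-1},
$$

so that $a\sigma=p$, $a(q+1)=n$, $b=ap'$ and $bq=n+p'$. Functions in $W_0^{1,p}$ are extended by zero. The inner unit normal of $\partial\Omega$ is $\nu$, and $\langle y\rangle=1+|y|$. We write $A\asymp B$ if $A/B$ lies between two positive constants. In arguments with sequences, constants may depend on the sequence but not on the index.

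The rescaling $F_{x,\mu}(y)=\mu^aF(x+\mu y)$ preserves $\|F\|_{q+1}$ and $\|\nabla F\|_p$. Its generator is $\mathcal ZF=aF+y\cdot\nabla F$. The function

$$
U(y)=\big(1+b^{-1}n^{-1/(p-1)}|y|^{p'}\big)^{-a}
$$

solves $-\Delta_pU=U^q$ and has $\int U^{q+1}=S^{n/p}$. Its rescalings are called *bubbles*. Let $\Gamma$ be the multiple of $|y|^{-b}$ with $U/\Gamma\to1$ at infinity. Then $-\Delta_p\Gamma=\mathfrak m\,\delta_0$, where $\mathfrak m=\int U^q$.

### 2.2 Technical tools

We use the following known facts. In (T1)–(T3), $z\ge0$.

**(T1)** [Se, Tr, To, Li, Va] Let $|V|\le\Lambda r^{-p}$. Solutions of $-\Delta_pz=Vz^{p-1}$ in $B_{2r}$ satisfy Harnack's inequality and scale-invariant $C^{1,\alpha}$ estimates in $B_r$. Subsolutions satisfy $\sup_{B_r}z^\gamma\le C_\gamma r^{-n}\int_{B_{2r}}z^\gamma$ for every $\gamma>0$. With zero boundary values, the $C^{1,\alpha}$ estimate holds up to a smooth boundary, and a Hölder estimate holds if the complement has uniformly positive density. Nontrivial supersolutions in $\Omega$ obey Hopf's bound $z\ge c(\inf_Bz)\,d>0$, for any fixed ball $B\Subset\Omega$.

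**(T2)** There is $\varepsilon_1>0$ such that $-\Delta_pz\le2z^q$ in $B_r$ and $\int_{B_r}z^{q+1}\le\varepsilon_1$ imply $\sup_{B_{r/2}}z\le Cr^{-a}\|z\|_{L^{q+1}(B_r)}$. Indeed, testing with localized truncations of $z^{1+\sigma}$ puts $z^\sigma$ in $L^s$ for some $s>n/p$, and then [Se] applies.

**(T3)** [KM] If $-\Delta_pz\ge0$ in $B_{3r}$, then $\int_{B_r}(-\Delta_pz)\le Cr^{n-p}(\inf_{B_r}z)^{p-1}$.

**(T4)** [KV] If $G$ is $p$-harmonic in $B_1\setminus\{0\}$, $0\le G\le C\Gamma$ and $-\Delta_pG=\mathfrak m\delta_0$, then $G-\Gamma$ is bounded near $0$.

**(T5)** [CGS, DMMS, Ve, Sc] Every positive solution of $-\Delta_pz=z^q$ in $D^{1,p}(\mathbb R^n)$ is a bubble.

**(T6)** [CM] If $W\in C^1$ and $\Delta_pW\in L^2_{loc}$, then $|\nabla W|^{p-2}\nabla W\in W^{1,2}_{loc}$.

**(T7)** [AL, Ot] Let $0\le v\in L^p(I;W_0^{1,p})\cap C(I;L^{q+1})$ with $\partial_tv^q\in L^{p'}(I;W^{-1,p'})$. Let $0\le\phi\in W_0^{1,p}$, and let $F$ be Lipschitz and nondecreasing with $F(0)=0$. Then

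$$
\frac d{dt}\int_\Omega\int_\phi^vF(r-\phi)\,d(r^q)\,dx=\langle\partial_tv^q,F(v-\phi)\rangle .
$$

Where $|\nabla z_1|+|\nabla z_2|\asymp1$, we also have

$$
\Delta_pz_1-\Delta_pz_2=\operatorname{div}\big(\mathcal A\nabla(z_1-z_2)\big)\tag{2.1}
$$

with $\mathcal A$ bounded and uniformly elliptic.

The remaining two tools concern the equation

$$
\partial_tw^q=\Delta_pw+w^q,\tag{2.2}
$$

which is invariant under $w(t)\mapsto w(t)_{x,\mu}$.

**Lemma 2.1** (Interior estimate). *Let $k^\sigma r^p\le1$, and let $w$ solve (2.2) with $k/A\le w\le Ak$ in $B_r(x)\times\{|s-t|<k^\sigma r^p\}$. Then $k^{-1}w(x+ry,t+k^\sigma r^ps)$ and its $y$-gradient have $C^\alpha$ norm at most $C$ on $B_{1/2}\times[-\frac12,\frac12]$. Here $\alpha$ and $C$ depend only on $n,p,A$.*

After a change of time that removes the last term of (2.2), this is DiBenedetto's Hölder estimate [D] for $w^q$, followed by the Schauder estimate for bounded solutions, which holds for all $p>1$. See [BDGLS, §1.2].

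**Lemma 2.2** (Comparison). *Let $w_1,w_2\ge0$ be a subsolution and a supersolution of (2.2) in a bounded cylinder. Suppose they are continuous on its closure, with bounded gradients and $\partial_tw_i^q\in L^1$. If $w_1\le w_2$ on the parabolic boundary, then $w_1\le w_2$.*

As in [AL, KMN1], one tests with $\min\{1,(w_1-w_2)_+/\varepsilon\}$, lets $\varepsilon\to0$ and applies Gronwall's lemma.

## 3 The rescaled doubly nonlinear equation

**Definition 3.1.** A *weak solution* of (1.1) is a nonnegative function

$$u\in C([0,\infty);L^{q+1})\cap L^\infty_{loc}([0,\infty);W_0^{1,p})$$

with $u(0)=u_0$ and $\|u(t)\|_{q+1}=1$, which satisfies the equation in distributions for some $\lambda\in L^1_{loc}([0,\infty))$.

This class contains the solutions considered in [KMN1]. The next proposition, proved in Appendix A, reduces (1.1) to (2.2).

**Proposition 3.2.** *Problem (1.1) has a unique weak solution, and $\lambda=\|\nabla u\|_p^p$ is nonincreasing. There is a locally Lipschitz function $\bar\lambda$ with values in $[S,\lambda(0)]$ such that*

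$$w\Big(\cdot,\int_0^t\bar\lambda\Big)=\bar\lambda(t)^{1/\sigma}u(\cdot,t)$$

*defines a solution $w$ of (2.2). Writing $t$ again for the time variable of $w$, we have:*

*(a) $\|\nabla w(t)\|_p\le C$, and $\int w(t)^{q+1}$ is nonincreasing with values in $[S^{n/p},\lambda(0)^{n/p}]$. Its limit is less than $\lambda(0)^{n/p}$ unless $w$ is stationary.*

*(b) The function $\delta(t):=\frac{2q}{q+1}\|\partial_tw^{(q+1)/2}(t)\|_2$ belongs to $L^2(0,\infty)$.*

*(c) $-\Delta_pw(t)\ge-\frac q{\sigma t}w(t)^q$ for a.e. $t$, and $w(t)\ge c(\tau,T)\,w(T)$ for $0<\tau\le t\le T$.*

It therefore suffices to prove the estimates of Theorems 1.1 and 1.2 for $w$.

### 3.1 A relative boundedness estimate

**Lemma 3.3.** *Let $I=(t_0,t_1)$, $0<\ell<|I|$, $\Lambda\ge1$ and $0<\varepsilon\le1$. Let $0\le\phi\in W_0^{1,p}(\Omega)$ satisfy $-\Delta_p\phi\ge-\Lambda\phi^q$. Let $h$ be either $w$, or a time-independent function $0\le h\in W_0^{1,p}(\Omega)$ with $-\Delta_ph\le\Lambda h^q$. There is $\eta=\eta(n,p,\Lambda,\ell,\varepsilon)>0$ such that*

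$$
\iint_{\Omega\times I}(h-\phi)_+^{q+1}\le\eta\quad\Longrightarrow\quad h\le(1+\varepsilon)\phi\ \text{ a.e. in }\Omega\times(t_0+\ell,t_1).
$$

*Proof.* Put

$$k_j=1+\varepsilon-2^{-j-1}\varepsilon,\qquad I_j=(t_0+\ell-2^{-j}\ell,\,t_1),\qquad E_j(t)=\{h(t)>k_j\phi\},$$

and let $y_j(t)=\int_{E_j(t)}h^{q+1}$ and $Y_j=\int_{I_j}y_j$. Test the difference of the inequalities for $h$ and $k_j\phi$ with $(h-k_j\phi)_+$ times a cutoff in time. By (T7),

$$
\sup_{I_{j+1}}\int_\Omega h^{q-1}(h-k_j\phi)_+^2+\int_{I_{j+1}}\!\int_{E_j}D_j\le C2^jY_j,\tag{3.1}
$$

where $D_j=(|\nabla h|+|\nabla\phi|)^{p-2}|\nabla h-k_j\nabla\phi|^2$. On $E_{j+1}$ we have $h\le C2^j(h-k_j\phi)$. Hence $\sup_{I_{j+1}}y_{j+1}\le C8^jY_j$.

Two consecutive levels control the full gradient:

$$
D_j+D_{j+1}\ge c\,4^{-j}(|\nabla h|+|\nabla\phi|)^p .
$$

So (3.1) for $j$ and $j+1$ gives $\int_{I_{j+2}}\|\nabla(h-k_{j+1}\phi)_+\|_p^p\le C8^jY_j$. By Sobolev's inequality, $\int_{I_{j+2}}y_{j+2}^{1-p/n}\le C^{j+1}Y_j$. Together with the bound for $\sup y_{j+1}$, this yields

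$$Y_{j+2}\le C^{j+1}Y_j^{1+p/n}.$$

Since $Y_0\le C\eta$, fast geometric convergence gives $Y_{2j}\to0$ when $\eta$ is small. ∎

### 3.2 Positivity and regularity up to the boundary

**Proposition 3.4.** *On $\overline\Omega\times[\tau,T]$ we have $w\asymp d$, and $w,\nabla w$ are Hölder continuous.*

*Proof.* **Step 1.** Let $\Phi\in W_0^{1,p}$ solve $-\Delta_p\Phi=1$, so that $\Phi\asymp d$. As $K\to\infty$, $\iint_{\Omega\times(0,T)}(w-K\Phi)_+^{q+1}\to0$. Lemma 3.3 gives $w\le Cd$ on $[\tau,T]$, for all $\tau$ and $T$.

By Proposition 3.2(c) and Hopf's bound, $w(T')\ge cd$ for some $T'>T$. Hence $w\ge cd$ on $[\tau,T]$. Lemma 2.1 now gives interior regularity and $|\nabla w|\le C$. We may also write

$$
\partial_tw^q=fw^q,\qquad f:=q\,\frac{\partial_tw}w,\qquad\int_\Omega f^2w^{q+1}=\delta^2 .\tag{3.2}
$$

Since $d^{q-1}$ is integrable, $\partial_tw^q\in L^1(\Omega\times(\tau,T))$. Thus Lemma 2.2 applies to $w$.

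**Step 2.** Fix $\xi\in\partial\Omega$, $t_0\in[\tau,T]$ and a small $r$. The function $\hat w(x,s)=r^{-1}w(\xi+rx,t_0+r^{q+1}s)$ solves

$$\partial_s\hat w^q=\Delta_p\hat w+r^{q+1}\hat w^q .$$

In this step $d$ is the distance to the rescaled boundary, so $|D^2d|\le Cr$. Let $Q_\varrho$ be the part of $B_\varrho\times(-\varrho^{q+1},0]$ in the rescaled domain, and let $\omega=\operatorname{osc}_{Q_1}\hat w/d$.

Choose a sign, and let $\ell$ be the infimum or the supremum of $\hat w/d$ on $Q_1$, so that $\pm(\hat w/d-\ell)$ is nonnegative on $Q_1$ and at least $\omega/2$ at $(\nu(\xi)/2,-1/2)$. Put

$$
\Psi=\ell d\pm\kappa\,d\big(1+d^{1/2}-8(|x|^2-s)\big).
$$

For small $\kappa$ we have $|\nabla\Psi|\asymp1$ and $D^2\Psi=\pm\frac34\kappa d^{-1/2}\nabla d\otimes\nabla d+O(\kappa+r)$. Therefore

$$
\pm(\Delta_p\Psi+r^{q+1}\Psi^q-\partial_s\Psi^q)\ge c\kappa d^{-1/2}-C(\kappa+r)>0\quad\text{in }\{d<\theta\},
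$$

provided $\kappa\ge r$ and $\theta$ is a small fixed number.

On $\{d>\theta/2\}$ put $\varphi=\pm(\hat w^q-(\ell d)^q)\ge0$. Then $\pm(\hat w-\ell d)=\beta\varphi$ with $\beta\asymp1$ and $|\nabla\beta|\le C$. By (2.1),

$$\partial_s\varphi=\operatorname{div}(\mathcal A\nabla(\beta\varphi))+O(r).$$

The linear Harnack inequality [AS] gives $\pm(\hat w-\ell d)\ge c\omega-Cr$ on $(\{d=\theta\}\cap\overline{B}_{1/2})\times[-\frac14,0]$.

Suppose $\omega\ge C_1r$ with $C_1$ large, and take $\kappa=c_1\omega$ with $c_1$ small. Then $\pm(\hat w-\Psi)\ge0$ on the parabolic boundary of $(\{0<d<\theta\}\cap B_{1/2})\times(-\frac14,0]$. By comparison the same holds inside. So, for a fixed small $\vartheta$, we have $\pm(\hat w/d-\ell)\ge\kappa/2$ in $Q_\vartheta$. In all cases,

$$
\operatorname{osc}_{Q_\vartheta}\hat w/d\le\max\{(1-c_1/2)\,\omega,\ C_1r\}.
$$

**Step 3.** By iteration, $w/d$ has Hölder continuous boundary values $\ell(\xi,t)$, and $|w/d-\ell(\xi,t)|\le Cr^\alpha$ within distance $r$ of $\xi$ and $r^{q+1}$ of $t$. Let $\xi$ be the boundary point nearest to $x$. Interpolating with Lemma 2.1 on $B_{d(x)/2}(x)$ gives

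$$|\nabla w(x,t)-\ell(\xi,t)\nu(\xi)|\le Cd(x)^{\alpha'}.$$

To compare $\nabla w$ at $(x,t)$ and at a point at distance $\varrho$, use Lemma 2.1 if $\varrho\le c\,d(x)^{2(q+1)}$, and the last estimate otherwise. This proves that $\nabla w$ is Hölder continuous. The same argument applies to $w$. ∎

## 4 Estimates uniform in time

### 4.1 Elliptic approximation

Let $z(t)\in W_0^{1,p}(\Omega)\cap C^1(\overline\Omega)$ solve $-\Delta_pz(t)=w(t)^q$.

**Proposition 4.1.** *As $t\to\infty$,*

$$\sup_{|s-t|\le1}\big\|w(s)/z(t)-1\big\|_{L^\infty(\Omega)}\to0 .$$

*In particular $-\Delta_pz(t)=Kz(t)^q$ with $K\to1$ uniformly.*

*Proof.* By Proposition 3.2(b), $\sup_{|s-t|\le2}\|w(s)^{(q+1)/2}-w(t)^{(q+1)/2}\|_2\to0$. The Mazur maps are uniformly continuous on bounded sets. So the same convergence holds for $w$ in $L^{q+1}$ and for $w^q$ in $L^{(q+1)/q}$.

Choose $s\in(t,t+1)$ with $\delta(s)\to0$ at which (2.2), (3.2) and Proposition 3.2(c) hold. Then $f(s)\le C$, so $\|f_+w^q\|_{(q+1)/q}\to0$ at time $s$. With $z=z(t)$ and $w=w(s)$,

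$$
\int\big(|\nabla z|^{p-2}\nabla z-|\nabla w|^{p-2}\nabla w\big)\cdot\nabla(z-w)\le o(1)+\int f_+w^qz+\int|f|w^{q+1}\to0 .
$$

Both functions are bounded in $W_0^{1,p}$, so $\|\nabla(z-w)\|_p\to0$. Consequently $\sup_{|s-t|\le2}\|w(s)-z(t)\|_{q+1}\to0$.

Lemma 3.3 with $h=w$ and $\phi=z(t)$ gives $w(s)\le(1+o(1))z(t)$ for $|s-t|\le1$. Hence $-\Delta_pz(t)\le2z(t)^q$. Apply the lemma again with $h=z(t)$ and $\phi=w(s)$, which is allowed for a.e. $s$ by Proposition 3.2(c). This gives $z(t)\le(1+o(1))w(s)$. ∎

### 4.2 Boundedness near the boundary

Put $\operatorname{vol}_t(E)=\int_Ew(t)^{q+1}$ and $\varepsilon_0=2^{-q-1}\varepsilon_1$. Call $E$ *light* at time $t$ if $\operatorname{vol}_t(E)\le\varepsilon_0$.

**Lemma 4.2.** *There are $\theta,r_0,T_0>0$ with the following property. If $\xi\in\partial\Omega$, $r\le r_0$, and $B_r(\xi)$ is light at a time $t\ge T_0$, then in $\Omega\cap B_{\theta r}(\xi)$*

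$$
w(t)\le Cr^{-a-1}d,\qquad e\cdot\nabla w(t)>0\quad\text{for all unit vectors $e$ with }|e-\nu(\xi)|\le\tfrac12 .
$$

*Proof.* By Proposition 4.1 and (T2), $z=z(t)\le Cr^{-a}$ in $B_{r/2}(\xi)$. So $-\Delta_pz=Vz^{p-1}$ in $\Omega\cap B_{r/2}(\xi)$ with $0\le V\le Cr^{-p}$.

Let $k=z(\xi+r\nu(\xi)/8)$. Harnack chains give $z\le Ck(r/d)^C$ in $\Omega\cap B_{r/4}(\xi)$. The subsolution estimate with small $\gamma$ then gives $z\le Ck$ in $B_{r/8}(\xi)$. By Hopf's bound and the boundary $C^{1,\alpha}$ estimate,

$$z=\ell d\,(1+O(\theta^\alpha))\quad\text{in }\Omega\cap B_{2\theta r}(\xi),\qquad \ell\asymp k/r .$$

For $x\in\Omega\cap B_{\theta r}(\xi)$ and $|s-t|\le1$, Proposition 4.1 gives $w(s)=\ell d\,(1+O(\theta^\alpha)+o(1))$ on $B_{d(x)/2}(x)$. Moreover $(\ell d(x))^\sigma d(x)^p\le1$ for small $\theta$. Lemma 2.1 and interpolation give $|\nabla w(x,t)-\ell\nu(\xi)|\le\ell/4$, if $\theta,r_0$ are small and $T_0$ is large. ∎

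**Proposition 4.3.** *There is $d_0>0$ such that $w\le Cd$ in $\{d<d_0\}\times[1,\infty)$.*

*Proof.* We prove the following statement for $m=\varepsilon_0,2\varepsilon_0,\dots$

**A($m$).** *There are $c\in(0,1)$ and $r_1>0$ with this property. Let $\xi\in\partial\Omega$, $r\le r_1$ and $T_0\le t_0\le t_1$. Suppose $B_r(\xi)$ is light at $t_0$ and $\operatorname{vol}_t(B_r(\xi))\le m$ on $[t_0,t_1]$. Then $B_{cr}(\xi)$ is light at $t_1$.*

This suffices. For $m\ge\lambda(0)^{n/p}$ the volume hypothesis is automatic, and all sufficiently small balls are light at $T_0$. So all boundary balls of some fixed radius are light for all $t\ge T_0$. Lemma 4.2 and Proposition 3.4 then give the claim.

A($\varepsilon_0$) is trivial. Assume A($m$) with constant $c$, and assume the hypotheses of A($m+\varepsilon_0$). Measure lengths in units of $r$, with $\xi=0$ and $\nu(\xi)=e_n$. Put

$$\rho=1/100,\qquad\kappa=\theta c\rho/10 .$$

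For small $r_1$, the boundary in $B_1$ is a graph of slope at most $\kappa\rho$.

**Step 1: choice of times.** Replace $t_0$ by the last time in $[t_0,t_1]$ at which $B_{1/4}$ is light. If this is $t_1$, we are done. Otherwise $\operatorname{vol}_t(B_{1/4})\ge\varepsilon_0$ on $[t_0,t_1]$, and so

$$
\operatorname{vol}_t(B_1\setminus B_{1/4})\le m\quad\text{on }[t_0,t_1].\tag{4.1}
$$

Let $t_2\in[t_0,t_1]$ be the first time at which $\operatorname{vol}_t(B_\rho(\zeta))\ge m$ for some $\zeta\in\partial\Omega$ with $|\zeta|\le10\rho$. If there is no such time, A($m$) applied to $B_\rho$ finishes the proof.

The set $B_1\setminus B_\rho(\zeta)$ is light at $t_2$. For $\zeta'\in\partial\Omega\cap B_{3/4}$ we obtain two facts.

* **(α)** $B_{c\rho}(\zeta')$ is light at $t_2$ if $|\zeta'-\zeta|\ge2\rho$ or $|\zeta'|\le10\rho$. In the second case, apply A($m$) to $B_\rho(\zeta')$ on $[t_0,t_2]$.
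* **(β)** If $|\zeta'|=1/2$, then $B_{c/4}(\zeta')$ is light throughout $[t_2,t_1]$. This follows from (4.1) and A($m$) applied to $B_{1/4}(\zeta')$.

**Step 2: moving planes.** If $|\zeta|\le8\rho$, let $e=e_n$. Otherwise let $e=\sqrt{1-\kappa^2}\,e_n+\kappa\hat\zeta$, where $\hat\zeta$ is the horizontal unit vector pointing towards $\zeta$. For $l\le\kappa\rho$ put

$$\Sigma_l=\{x\in\Omega\cap B_{1/2}:x\cdot e<l\},$$

and let $x^l$ be the reflection of $x$ in $\{x\cdot e=l\}$.

For $x\in\overline{\Sigma_l}$ we have $x_n\le\kappa$ and $|x^l-x|\le2\kappa$, and the segment $[x,x^l]$ lies in $\overline\Omega$. In the tilted case $\Sigma_l$ misses $B_{3\rho}(\zeta)$. So in both cases (α) applies to the boundary point $\zeta'$ vertically below $x$. The segment lies in $B_{10\kappa}(\zeta')=B_{\theta c\rho}(\zeta')$. Lemma 4.2 therefore gives

$$w(x,t_2)\le w(x^l,t_2)\quad\text{in }\Sigma_l .$$

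Likewise, (β) gives $w(x,t)\le w(x^l,t)$ for $x\in\overline{\Sigma_l}\cap\partial B_{1/2}$ and all $t\in[t_2,t_1]$. On the rest of $\partial\Sigma_l$ this inequality is trivial. By Lemma 2.2 it holds in $\Sigma_l$ at time $t_1$.

**Step 3: conclusion.** Let $\varrho\le\kappa\rho/2$. By Step 2, $w(x,t_1)\le w(x+se,t_1)$ for $x\in B_\varrho$ and $0\le s\le\kappa\rho$. Thus at least $\kappa\rho/(2\varrho)$ disjoint translates of $B_\varrho$ each have volume at least $\operatorname{vol}_{t_1}(B_\varrho)$. Hence

$$\operatorname{vol}_{t_1}(B_\varrho)\le\frac{2\varrho}{\kappa\rho}\,\lambda(0)^{n/p}\le\varepsilon_0$$

for a fixed small $\varrho$. This is A($m+\varepsilon_0$). ∎

## 5 The highest bubble

### 5.1 The Pohozaev flux

Define

$$
\Pi_R(F)=\int_{\partial B_R}\Big(|\nabla F|^{p-2}\,\partial_rF\;\mathcal ZF-\frac Rp|\nabla F|^p\Big).
$$

If $0<W\in C^1$ and $\Delta_pW+W^q=fW^q$ with $f\in L^2_{loc}$, then

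$$
\int_{B_R}fW^q\mathcal ZW=\Pi_R(W)+\frac R{q+1}\int_{\partial B_R}W^{q+1},\qquad\Big|\int_{B_R}fW^q\nabla W\Big|\le C\int_{\partial B_R}\big(|\nabla W|^p+W^{q+1}\big).\tag{5.1}
$$

Both follow from $\operatorname{div}(V\partial_kW-\frac1p|\nabla W|^pe_k)=\Delta_pW\,\partial_kW$, where $V=|\nabla W|^{p-2}\nabla W$. To justify this identity, write $\frac1p|\nabla W|^p=V\cdot\nabla W-\frac1{p'}|V|^{p'}$ and use (T6). In the same way, $\Pi_R(G)$ is independent of $R$ when $G$ is $p$-harmonic in a punctured ball.

**Lemma 5.1.** *Let $\Omega_j\ni0$ be translates of dilates of $\Omega$ with $D_j=\operatorname{dist}(0,\partial\Omega_j)\to\infty$. Let $0<z_j\in W_0^{1,p}(\Omega_j)$ be uniformly bounded and satisfy $-\Delta_pz_j=K_jz_j^q$. Assume $K_j\to1$ uniformly and $z_j\to U$ locally uniformly.*

*Along a subsequence there are $\rho_j\to\infty$, $\rho_j\le D_j/2$, such that $z_j\asymp U$ in $B_{\rho_j}$ and $G_j:=\rho_j^bz_j(\rho_j\,\cdot)\to G$ in $C^1_{loc}(B_1\setminus\{0\})$. They can be chosen so that:*

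*(a) either $\inf\rho_j/D_j>0$, or $\Pi_{1/2}(G)<0$.*

*If $\limsup\int z_j^{q+1}<2S^{n/p}$, they can instead be chosen so that:*

*(b) $\rho_j=D_j/2$, $z_j\le CU$ in $\Omega_j$, and $\Pi_{1/2}(G)>0$.*

*Proof.* **Step 1: the sign of the flux.** Since $z_j$ is $p$-superharmonic,

$$
z_j(y)\ge\big(\min_{\partial B_L}z_j\big)L^b\big(|y|^{-b}-D_j^{-b}\big)\quad\text{for }L\le|y|\le D_j.\tag{5.2}
$$

So $z_j\ge cU$ in $B_{D_j/2}$.

Suppose $z_j\le CU$ in $B_{\rho_j}$, with $\rho_j\to\infty$. We have $-\Delta_pG_j=K_j\rho_j^{-p'}G_j^q$, so by (T1) a subsequence converges to a function $G$ that is $p$-harmonic in $B_1\setminus\{0\}$. By dominated convergence, $-\Delta_pG=\mathfrak m\delta_0$. By (T4), $h=G-\Gamma$ is bounded near $0$. Applying (2.1) and Schauder estimates on dyadic annuli gives $|\nabla h|\le C/|y|$ near $0$.

Let $\bar h(r)$ be the spherical mean of $h$. Expanding $\Pi_r(\Gamma+h)$ and using $\Pi_r(\Gamma)=0$, we find

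$$
\Pi_{1/2}(G)=\Pi_r(G)=-\mathfrak m\Big(a\bar h(r)+\frac1{p'}\,r\bar h'(r)\Big)+O(r^b).\tag{5.3}
$$

Since $\bar h$ is bounded, $r\bar h'(r)\to0$ along some sequence $r\to0$.

Assume now that $\pm h\ge0$ and $h\not\equiv0$. By (2.1) and the strong maximum principle, $\pm h\ge c_0>0$ on $\partial B_{1/2}$. Comparing $G$ with $(1\mp\varepsilon)\Gamma\pm c_0$ and letting $\varepsilon\to0$ gives $\pm h\ge c_0$ in $B_{1/2}\setminus\{0\}$. Then (5.3) yields $\pm\Pi_{1/2}(G)<0$.

**Step 2: proof of (a).** Let $\rho_j$ be the largest radius in $(0,D_j/2]$ such that $z_j\le2U$ in $B_{\rho_j}$. Then $\rho_j\to\infty$. Suppose $\rho_j/D_j\to0$. Letting $j\to\infty$ and then $L\to\infty$ in (5.2) gives $h\ge0$.

There are unit vectors $y_j\to y_*$ with $z_j(\rho_jy_j)=2U(\rho_jy_j)$. Since $z_j$ is uniformly bounded, (T3) gives, for small $r$,

$$
\int_{B_{r\rho_j}(\rho_jy_j)}z_j^{q+1}\le C\int_{B_{r\rho_j}(\rho_jy_j)}z_j^q\le Cr^{n-p}G_j(y_j)^{p-1}\le Cr^{n-p}.
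$$

Fix $r$ so that this is at most $\varepsilon_1$. By (T2) and (T1), the $G_j$ are bounded and equicontinuous near $y_*$. Hence $G(y)\to2\Gamma(y_*)$ as $y\to y_*$, so $h\not\equiv0$. Step 1 gives $\Pi_{1/2}(G)<0$.

**Step 3: decay in case (b).** There is $\vartheta<1$ such that $\int_{|y|>L}z_j^{q+1}\le(\vartheta S)^{n/p}$ for all large $L$ and $j$. Test the equation with $\chi^pz_j$, where $\chi=0$ in $B_L$ and $\chi=1$ outside $B_{2L}$. Hölder's and Sobolev's inequalities give

$$
(1-\vartheta-o(1))\int|\nabla(\chi z_j)|^p\le C\int_{B_{2L}\setminus B_L}\big(|\nabla z_j|^p+L^{-p}z_j^p\big).
$$

Thus $\lim_{L\to\infty}\limsup_j\int_{|y|>2L}z_j^{q+1}=0$. By (T2), for every $\varepsilon>0$ there is $L$ such that $z_j^\sigma\le\varepsilon|y|^{-p}$ for $|y|\ge L$ and large $j$.

Suppose a smooth $\phi>0$ satisfies $-\Delta_p\phi\ge K_jz_j^\sigma\phi^{p-1}$ for $|y|>L$. Then $\Theta=\max_{|y|\ge L}z_j/\phi$ is attained on $\partial B_L$. Otherwise the comparison principle would give $z_j\le\Theta\phi-c$ in $\Omega_j\setminus B_L$ with $c>0$, which contradicts the definition of $\Theta$.

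We use this twice. First take $\phi=|y|^{-\beta}$ with $a<\beta<b$, for which $-\Delta_p\phi=c|y|^{-p}\phi^{p-1}$ with $c>0$. This gives $z_j\le C|y|^{-\beta}$. Then take $\phi=|y|^{-b}-|y|^{-b-\gamma}$ with $0<\gamma<\beta\sigma-p$, for which $-\Delta_p\phi\ge c|y|^{-p-\gamma}\phi^{p-1}$ at large $|y|$. This gives $z_j\le CU$.

**Step 4: the flux in case (b).** Take $\rho_j=D_j/2$. The complements of the rescaled domains have uniformly positive density. So by (T1), a subsequence of $G_j$ converges locally uniformly in $\mathbb R^n\setminus\{0\}$.

The limit $G\le C\Gamma$ is $p$-subharmonic there and $p$-harmonic in $B_2\setminus\{0\}$. It vanishes at a point of $\partial B_2$. Comparison with $(1+\varepsilon)\Gamma+\varepsilon$ gives $h\le0$. The strong maximum principle gives $h<0$ in $B_2\setminus\{0\}$. By Step 1, $\Pi_{1/2}(G)>0$. ∎

### 5.2 The evolution of the scale

Fix $\psi\in C_0^\infty((\frac12,2))$ with $\psi(1)=0$ and $\psi'(1)=1$. Put $Z_0=\mathcal ZU$ and $Z_i=\partial_iU$, so that $|Z_k|\le CU$. For measurable $W\ge0$ define $J[W]\in\mathbb R^{n+1}$ by

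$$
J_k[W]=\int_{\mathbb R^n}U^qZ_k\,\psi(W/U)\,dy,\qquad k=0,\dots,n .
$$

Because $\psi$ has compact support, other bubbles contribute little to $J$. A change of variables shows that $(\xi,m)\mapsto J[W_{\xi,m}]$ is $C^1$. At $(0,1)$,

$$
\begin{aligned}\partial_{\xi_i}J_k&=\int\big[U^{q-2}Z_kZ_iW\psi'(W/U)-\partial_i(U^qZ_k)\,\psi(W/U)\big],\\ \partial_mJ_k&=\int\big[U^{q-2}Z_kZ_0W\psi'(W/U)-\operatorname{div}(yU^qZ_k)\,\psi(W/U)\big].\end{aligned}\tag{5.4}
$$

If $W_j\to U$ a.e., these maps converge in $C^1$ near $(0,1)$. For $W=U$, (5.4) is the invertible diagonal matrix $\big(\int U^{q-1}Z_kZ_i\big)_{k,i}$. Hence there is $\varepsilon_2\in(0,\frac12)$ such that $U$ is the only bubble $W$ with

$$
J[W]=0,\qquad\|W-U\|_{L^\infty(B_1)}\le\varepsilon_2 .\tag{5.5}
$$

Call $(x,\mu)$ *admissible at time $t$* if $W=w(t)_{x,\mu}$ satisfies (5.5).

The next lemma is proved in Appendix B.

**Lemma 5.2.** *Let $\rho_j\to\infty$, $W_j\to U$ in $C^1_{loc}$ and $J[W_j]=0$. Suppose that, in $B_{3\rho_j/4}$, $W_j$ is $C^1$ and*

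$$
W_j\asymp U,\qquad|\nabla W_j|\le CU/\langle y\rangle,\qquad\Delta_pW_j+W_j^q=f_jW_j^q,\qquad\int f_j^2W_j^{q+1}\le\delta_j^2 .
$$

*Then, for large $j$,*

$$
\int_{B_{\rho_j/2}}U^{q+1}\Big(\Big|\log\frac{W_j}U\Big|^2+\Big|y\cdot\nabla\log\frac{W_j}U\Big|^2\Big)\le C(\delta_j^2+\rho_j^{-b}).
$$

Write $M(t)=\|w(t)\|_\infty$. Suppose $t_j\to\infty$, $\mu_j\to0$, and that $W_j=w(t_j)_{x_j,\mu_j}$ is uniformly bounded with $W_j(0)\ge\frac12$. Proposition 4.3 gives $d(x_j)\ge d_0$ for large $j$. By Proposition 4.1, (T1) and (T5),

$$
\text{a subsequence of $W_j$ converges locally uniformly to a bubble.}\tag{5.6}
$$

**Proposition 5.3.** *Let $(x_j,\mu_j)$ be admissible at $t_j\to\infty$, with $\mu_j\to0$ and $\mu_j^aM(t_j)\le C$. For large $j$ it extends to an absolutely continuous curve $(x_j(t),\mu_j(t))$, $|t-t_j|\le1$, of admissible pairs. We have $\mu_j(t)/\mu_j\to1$ uniformly and, for a.e. $t$,*

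$$
-\frac{\mu_j'(t)}{\mu_j(t)}\le C\big(\mu_j^b+\delta(t)^2\big).\tag{5.7}
$$

*If $\lim_{t\to\infty}\int w(t)^{q+1}<2S^{n/p}$, then also*

$$
-\frac{\mu_j'(t)}{\mu_j(t)}\ge c\,\mu_j^b-C\delta(t)^2 .\tag{5.8}
$$

*Proof.* By (5.6) and the choice of $\varepsilon_2$, $w(t_j)_{x_j,\mu_j}\to U$. By Proposition 4.1 the same holds for $w(t)_{x_j,\mu_j}$, uniformly for $|t-t_j|\le1$.

For fixed $(x,\mu)$, put $W=w(t)_{x,\mu}$ and write $f$ for $f(x+\mu y,t)$. By (3.2),

$$
\partial_tJ_k[W]=\frac1q\int U^{q-1}Z_kW\psi'(W/U)\,f=O(\delta).
$$

The implicit function theorem now gives the curve, with

$$
|x_j'|+|\mu_j'|\le C\mu_j\delta .\tag{5.9}
$$

To prove (5.7) and (5.8), it suffices to take arbitrary times $s_j\in[t_j-1,t_j+1]$, outside a null set, and to verify the inequalities along a subsequence. Let $W_j$ and $z_j$ be the rescalings of $w(s_j)$ and $z(s_j)$ by $(x_j(s_j),\mu_j(s_j))$. Lemma 5.1 applies to $z_j$, with $D_j\asymp\mu_j^{-1}$.

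Use Proposition 4.1 and Lemma 2.1 on the balls $B_{c\langle y\rangle}(y)$ with $k=U(y)$. This is possible because $U^\sigma\langle y\rangle^p\le C$. It shows that $W_j$ satisfies the hypotheses of Lemma 5.2 with $\delta_j=\delta(s_j)$, and that $\rho_j^bW_j(\rho_j\,\cdot)\to G$ in $C^1_{loc}(B_1\setminus\{0\})$.

Drop the index, and put $\epsilon^2=\delta^2+\rho^{-b}$ and $B=B_{\rho/2}$. We have

$$\langle y\rangle|\nabla(U^qZ_0)|\le CU^{q+1},\qquad\int_{\mathbb R^n\setminus B}U^{q+1}\le C\rho^{-b}.$$

So Lemma 5.2 shows that the row $k=0$ of (5.4) differs from its value at $U$ by $O(\epsilon)$. Differentiate $J_0=0$ along the curve and use (5.9). With $c_0=q\int U^{q-1}Z_0^2$,

$$
-c_0\frac{\mu'}\mu=\int U^{q-1}Z_0W\psi'(W/U)f+O(\epsilon\delta)=\int_BfW^q\mathcal ZW+O(\epsilon\delta).
$$

The second equality uses Lemma 5.2 and $\mathcal ZW/W=Z_0/U+y\cdot\nabla\log(W/U)$. By (5.1) and scaling,

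$$
-c_0\frac{\mu'}\mu=\rho^{-b}\big(\Pi_{1/2}(G)+o(1)\big)+O\big(\delta^2+\delta\rho^{-b/2}\big).
$$

In Lemma 5.1(a), either $\rho^{-b}\le C\mu^b$ or $\Pi_{1/2}(G)<0$. In both cases Young's inequality gives (5.7). In Lemma 5.1(b), $\rho^{-b}\asymp\mu^b$ and $\Pi_{1/2}(G)>0$, which gives (5.8). ∎

## 6 The $p$-Sobolev flow

Let $N(t)$ be the largest of the numbers $1$ and $\mu^{-b}$, where $(x,\mu)$ ranges over the pairs admissible at time $t$. The maximum is attained, because admissible pairs satisfy $\mu^aM(t)\ge\frac12$.

Suppose $M(t_j)\to\infty$ with $t_j\to\infty$. Rescale at a maximum point so that the maximum is $1$. By (5.6) the limit is $U$. The inverse function theorem then gives admissible pairs with $\mu_j^aM(t_j)\to1$. Since also $M\ge c$, we conclude that

$$
N(t)\asymp M(t)^{p'}\quad\text{for large }t.\tag{6.1}
$$

So Proposition 5.3 applies to the maximizing pairs along any sequence with $t_j\to\infty$ and $N(t_j)\to\infty$. We integrate (5.7) backward and (5.8) forward over a unit interval. As the sequence is arbitrary, there are $N_0,k_0,C,c$ with the following property. Put $e_k=C\int_{k-1}^k\delta^2$, so that $\sum e_k<\infty$. Whenever $k\ge k_0$ and $N(k)\ge N_0$,

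$$
\log N(k)\le\log N(k-1)+\frac C{N(k)}+e_k.\tag{6.2}
$$

If $\lim\int w^{q+1}<2S^{n/p}$, then also

$$
\log N(k+1)\ge\log N(k)+\frac c{N(k)}-e_{k+1}.\tag{6.3}
$$

**Proof of Theorem 1.1.** Existence, uniqueness and (i) follow from Propositions 3.2 and 3.4. The bound near the boundary is Proposition 4.3. It remains to prove (1.2) for large $t$.

From (6.2), $N(k)\le C+e^{e_k}N(k-1)$ for all $k\ge k_0$. Hence $N(k)\le Ck$. By (6.1) and Proposition 4.1,

$$M(t)\le Ct^{(p-1)/p}.$$

By Propositions 3.2(a) and 4.3, a fixed compact subset of $\Omega$ carries volume at least $S^{n/p}/2$. Cover it by finitely many balls $B$ with $3B\subset\Omega$. On one of them $\int_Bw(t)^q\ge c/M(t)$. By (T3), Hopf's bound and Proposition 4.1,

$$w(t)\ge cM(t)^{-1/(p-1)}d\ge ct^{-1/p}d .$$

Finally let $r=\min\{d(x)/2,\,cM(t)^{-1/a}\}$. Harnack's inequality for $z(t)$, Proposition 4.1 and Lemma 2.1 give $|\nabla w(x,t)|\le Cw(x,t)/r$. Proposition 4.3 gives $w/d\le CM$. Therefore $|\nabla w|\le CM^{1+1/a}=CM^{n/(n-p)}$. ∎

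**Proof of Theorem 1.2.** Let $\lambda(0)\le2^{p/n}S$ and let $w$ be unbounded on $[1,\infty)$. By Proposition 3.2(a), $\lim\int w^{q+1}<2S^{n/p}$, so (6.3) is available.

Choose $k_1\ge k_0$ with $N(k_1)\ge2N_0$ and $\sum_{k>k_1}e_k\le\log2$. By (6.3), $N(k+1)\ge e^{-e_{k+1}}(N(k)+c)$ as long as $N(k)\ge N_0$. Induction gives

$$N(k)\ge\tfrac12\big(N(k_1)+c(k-k_1)\big).$$

Thus $M(t)\asymp t^{(p-1)/p}$. By (5.6), $\|\nabla w(t)\|_\infty\ge cM(t)^{1+1/a}$.

Fix a point $x_*\in\Omega$ with $d(x_*)<d_0/2$, and let $\mu=M(t)^{-1/a}$. Apply Lemma 5.1(b) along arbitrary sequences of times, rescaling at maximum points. This gives $w(x_*,t)\le C\mu^{b-a}\le Ct^{-1/p}$. Together with (1.2), this proves (1.3).

For the last assertion, suppose $w$ is bounded on $[1,\infty)$. By (T1) and Proposition 4.1, $z(t)$ subconverges to a positive solution $z\in W_0^{1,p}(\Omega)$ of $-\Delta_pz=z^q$ with $S^{n/p}\le\int z^{q+1}\le\lambda(0)^{n/p}$. So it suffices to exclude a sequence of such solutions with $\int z_j^{q+1}\to S^{n/p}$.

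Such a sequence is minimizing for $S$. By [Lio, Ta], suitable rescalings of a subsequence converge to $U$ in $L^{q+1}(\mathbb R^n)$. They are uniformly bounded by (T2). Since $U>0$ and the complements of the domains have uniformly positive density, $D_j\to\infty$. By (T1) the convergence is locally uniform.

Lemma 5.1(b) now gives $\Pi_{1/2}(G)>0$. But (5.1) with $f=0$ gives $\Pi_{1/2}(G_j)=O(\rho_j^{-p'})\to0$, a contradiction. ∎

## Appendix A. Proof of Proposition 3.2

We use the problem $\partial_sv^q=\Delta_pv$, $v(0)=u_0$, with zero boundary values, in the function class of Definition 3.1. The arguments are classical [AL, Ot, BC, BH]. The passage to (1.1) is the time scaling of [KMN2].

**Comparison.** Let $v_1,v_2$ be solutions, and $F_\varepsilon(r)=\min\{1,r_+/\varepsilon\}$. Apply (T7) to $v_1(s)$ with $\phi=v_2(s')$ and $F=F_\varepsilon$. Apply it to $v_2(s')$ with $\phi=v_1(s)$ and $F(r)=-F_\varepsilon(-r)$. Add the two identities, use the monotonicity of $-\Delta_p$, and let $\varepsilon\to0$. This gives, in distributions,

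$$(\partial_s+\partial_{s'})\int\big(v_1^q(s)-v_2^q(s')\big)_+\le0 .$$

The integral is continuous in $(s,s')$. So solutions are unique and preserve the order of their data.

For $k>1$, the function $kv(k^{-\sigma}s)$ is a solution with larger data. Hence $s^{-1/\sigma}v(s)$ is nonincreasing, and for a.e. $s$

$$
-\Delta_pv\ge-\frac q{\sigma s}v^q .\tag{A.1}
$$

**Existence and energy.** Solve $v_k^q-v_{k-1}^q=h\Delta_pv_k$ by convex minimization, starting from $u_0$. Test with $v_k-v_{k-1}$ and use

$$(x^q-y^q)(x-y)\ge\tfrac{4q}{(q+1)^2}\big(x^{(q+1)/2}-y^{(q+1)/2}\big)^2 .$$

With $\mathcal E=\|\nabla v\|_p^p$, this gives the discrete form, for $s_1=0$, of

$$
\mathcal E(s_2)+\frac{4pq}{(q+1)^2}\int_{s_1}^{s_2}\big\|\partial_sv^{(q+1)/2}\big\|_2^2\,ds\le\mathcal E(s_1).\tag{A.2}
$$

So a subsequence of the interpolants $v_h$ converges a.e. The limit solves $\partial_sv^q=\operatorname{div}\chi$, where $\chi$ is the weak limit of the fluxes. Testing the scheme with $v_k$ and applying (T7) to $v$ gives $\limsup\iint|\nabla v_h|^p\le\iint\chi\cdot\nabla v$. Minty's argument gives $\chi=|\nabla v|^{p-2}\nabla v$. By lower semicontinuity (A.2) holds for $s_1=0$, and by uniqueness it holds for all $s_1<s_2$.

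**The flow $u$.** Let $\gamma=\|v\|_{q+1}$. By (T7), $q\gamma^q\gamma'=-\mathcal E$. By (A.2) and the Cauchy–Schwarz inequality, $d\mathcal E\le p\,\mathcal E\,d\gamma/\gamma$ while $\gamma>0$. So $\lambda=\mathcal E/\gamma^p\ge S$ is nonincreasing, and $(\gamma^\sigma)'=-\frac\sigma q\lambda$.

Hence $v$ vanishes at a finite time $s^*$, and $\gamma^\sigma\asymp s^*-s$. Then $u=v/\gamma$, in the time $t=\int_0^s\gamma^{-\sigma}$, is a global solution of (1.1).

Conversely, given a solution $u$, put $\gamma=\exp(-\frac1q\int_0^t\lambda)$ and $s=\int_0^t\gamma^\sigma$. Then $\gamma u$ solves the problem for $v$, and $ds/dt=\|v(s)\|_{q+1}^\sigma$. This proves uniqueness.

**The flow $w$.** Put $g=\frac\sigma q(s^*-s)$, $w=g^{-1/\sigma}v$ and $\tau=\int_0^sg^{-1}$. Then $w$ solves (2.2) in the time $\tau$. The function

$$\bar\lambda:=\frac{d\tau}{dt}=\frac{\gamma^\sigma}g=\|w\|_{q+1}^\sigma$$

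is the mean of $\lambda$ over $(s,s^*)$. Since $g/s\le1/\tau$, (A.1) and the monotonicity of $s^{-1/\sigma}v$ give (c).

Let $\Theta=\frac{2q}{q+1}\partial_\tau w^{(q+1)/2}$. Inequality (A.2) becomes

$$\tfrac1p\,d\|\nabla w\|_p^p\le\tfrac1q\big(\|\nabla w\|_p^p-\|\Theta-w^{(q+1)/2}\|_2^2\big)\,d\tau .$$

By (T7),

$$\int\Theta\,w^{(q+1)/2}=\tfrac q{q+1}\tfrac d{d\tau}\int w^{q+1}=\int w^{q+1}-\|\nabla w\|_p^p .$$

Combining the two,

$$
d\Big(\frac1p\|\nabla w\|_p^p-\frac1{q+1}\|w\|_{q+1}^{q+1}\Big)\le-\frac1q\,\delta^2\,d\tau .
$$

This proves (b). If $\lambda$ is constant, the left side vanishes and $w$ is stationary. So (a) follows from the description of $\bar\lambda$. ∎

## Appendix B. Proof of Lemma 5.2

Drop the index $j$. Put $B=B_{\rho/2}$, $\epsilon^2=\delta^2+\rho^{-b}$ and $\omega=\langle y\rangle^{-n-b}$.

**Step 1: the identity.** With $\kappa_0=a^{1-p}/n$, define

$$
H=W^{-1/a},\qquad X=|\nabla H|^{p-2}\nabla H,\qquad P=\frac1H\Big(\frac{|X|^{p'}}{p'}+\kappa_0\Big),\qquad E=DX-PI .
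$$

When $W=U$, we have $X=\kappa_0y$ and $P=\kappa_0$. In $B_{3\rho/4}$ the hypotheses give

$$H\asymp\langle y\rangle^{p'},\qquad|X|\le C\langle y\rangle,\qquad H^{1-n}\asymp\omega,\qquad W^{q+1}=H^{-n}\le C\omega .$$

By (T6), $X\in W^{1,2}_{loc}$. The equation for $W$ and the definition of $P$ give

$$
\operatorname{tr}E=g:=-a^{1-p}f/H,\qquad\nabla P=H^{-1}E^{T}\nabla H .
$$

Note that $EX-gX=(DX)X-(\operatorname{div}X)X+(n-1)PX$, and that

$$\operatorname{div}\big((DX)X-(\operatorname{div}X)X\big)=\operatorname{tr}\big((DX)^2\big)-(\operatorname{div}X)^2 .$$

Hence, in distributions,

$$
\operatorname{div}\big(H^{1-n}(EX-gX)\big)=H^{1-n}\big(\operatorname{tr}(E^2)-g^2+(n-1)gQ\big),\qquad Q:=\frac{X\cdot\nabla H}H-P.\tag{B.1}
$$

The function $Q$ is bounded.

Where $X\ne0$, $E$ is the product of $I+(p-2)\frac{X\otimes X}{|X|^2}$ and a symmetric matrix. Diagonalizing the first factor gives $\operatorname{tr}(E^2)\ge c|E|^2$. On $\{X=0\}$ we have $E=-PI$ a.e., so the same bound holds.

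Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $B_{3\rho/4}$. Put $\mathcal D=\int\chi^2\omega|E|^2$. Testing (B.1) with $\chi^2$ gives

$$
\mathcal D\le C\mathcal D^{1/2}\rho^{-b/2}+C\delta^2+C\delta\rho^{-b/2}+C\Big|\int_BfW^{q+1}Q\Big| .\tag{B.2}
$$

**Step 2: the last term.** For $\beta>n$ and $R\ge2$, Hardy's inequality along rays and Poincaré's inequality on $B_1$ give

$$
\int_{B_R}\langle y\rangle^{-\beta}|\phi-\phi_{B_1}|^2\le C_\beta\int_{B_R}\langle y\rangle^{2-\beta}|\nabla\phi|^2,
$$

where $\phi_{B_1}$ is the mean over $B_1$. Let $\kappa=P_{B_1}$, $\eta=X_{B_1}$ and $X_0=\kappa y+\eta$. By the $C^1_{loc}$ convergence, $(\kappa,\eta)\to(\kappa_0,0)$.

Apply the inequality to $P$, using $|\nabla P|\le C|E|/\langle y\rangle$. Then apply it to $X-\kappa y$, whose derivative is $E+(P-\kappa)I$. We obtain

$$
\int_B\omega\,\mathcal R^2\le C\mathcal D,\qquad\mathcal R:=|P-\kappa|+\frac{|X-X_0|}{\langle y\rangle}.\tag{B.3}
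$$

Now

$$Q=-\frac{\kappa\,\mathcal ZW+\eta\cdot\nabla W}{aW}+O(\mathcal R).$$

By (5.1) and the pointwise bounds on $\partial B$, the first part contributes $O(\rho^{-b})$ to the last integral in (B.2). By (B.3), the second contributes $O(\delta\mathcal D^{1/2})$. Therefore $\mathcal D\le C\epsilon^2$.

**Step 3: fixing the parameters.** Let $H_0=\kappa^{-1}(|X_0|^{p'}/p'+\kappa_0)$. Then $U_0=H_0^{-a}$ is the bubble $U_{\eta/\kappa_0,\,\kappa/\kappa_0}$. From

$$\kappa(H-H_0)=(\kappa-P)H+\big(|X|^{p'}-|X_0|^{p'}\big)/p'$$

we get $|W-U_0|\le CU\mathcal R$ in $B$. Together with (B.3) and $J[W]=0$, this gives $|J[U_0]|\le C\epsilon$. The matrix (5.4) is invertible at $U$, so $|\kappa-\kappa_0|+|\eta|\le C\epsilon$.

Consequently $\int_B\omega\mathcal R^2\le C\epsilon^2$ remains true with $(\kappa_0,0)$ in place of $(\kappa,\eta)$. With this choice $U_0=U$, so $|\log(W/U)|\le C\mathcal R$. Moreover $\nabla H=|X|^{p'-2}X$ and $\nabla H_0=|X_0|^{p'-2}X_0$, whence

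$$
|y|\,|\nabla H-\nabla H_0|\le C|y|\,(|X|+|y|)^{p'-2}\,|X-\kappa_0y|\le CH\mathcal R .
$$

Thus $|y\cdot\nabla\log(W/U)|\le C\mathcal R$ as well. Since $U^{q+1}\le C\omega$, the lemma follows. ∎
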